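\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QB}{\Q\langle\mathcal{B}\rangle}
\newcommand{\KB}{K\langle\mathcal{B}\rangle}
\newcommand{\ICF}{I_{\mathrm{CF}}}
\newcommand{\BZ}{\mathrm{BZ}}
\newcommand{\SZ}{\mathrm{SZ}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fU}{\mathfrak{U}}
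\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\reg}{reg}

\begin{document}
\title[Dualities and a pentagon equation for $q$-confluence relations]
{Dualities and a pentagon equation for the confluence relations of
$q$-multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hirose's conjectural refinement of Yamamoto's $q$-duality.
It follows unconditionally that the confluence relations for
$q$-analogues of multiple zeta values contain the Bradley--Zhao and
Schlesinger--Zudilin dualities. We then show that the confluence relations
are equivalent to a $q$-analogue of the pentagon equation, attached to
unipotent solutions of the Yang--Baxter equation. As an application, they
contain the limits of all linear identities among finite nested $q$-sums
with poles at both ends, including the reduction formulas of Hirose,
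Maesaka and Watanabe.
\end{abstract}
\maketitle

\section{Introduction}

The confluence relations of Hirose and Sato \cite{HS} form one of the
strongest known families of relations among multiple zeta values. They
contain the duality relations \cite{HS}, they are equivalent to Drinfeld's
pentagon equation \cite{Furusho}, and they were recently shown to give all
motivic relations \cite{HiroseDD}. For $q$-analogues of multiple zeta values
($q$MZVs), Hirose \cite{Hirose} constructed a corresponding space of
relations $\ICF$. He derived the stuffle product formula from confluence.
He also showed that the dualities of the Bradley--Zhao (BZ) and
Schlesinger--Zudilin (SZ) models \cite{Bradley,Zhao} would lie in $\ICF$
if Yamamoto's $q$-duality \cite{Yamamoto} admitted a certain refinement at
the level of words. This refinement was left open as
\cite[Conjecture~37]{Hirose}.

In this paper, we prove that conjecture in full (Theorem~\ref{thm:dual}).
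Hence the inclusion
\[
I^{\BZ}_{\mathrm{dual}}+I^{\SZ}_{\mathrm{dual}}\subset\ICF
\]
holds without any hypothesis.

We then use it to characterize the whole of $\ICF$. For an upper
unitriangular matrix $U(x)$ whose entries are polynomials in $x/(1-x)$, let
$\Gamma[U]$ be the regularized product $U(q)U(q^2)\cdots$. Its entries are
linear combinations of $q$MZVs. We show that $\ICF$ is generated, as a
stuffle ideal, by the identities
\[
\Gamma[BA]\,\Gamma[B(0)C]=\Gamma[BC]\,\Gamma[B(0)A],
\]
where $(A,B,C)$ runs over the solutions of
$A(x)B(xz)C(z)=C(z)B(xz)A(x)$ (Theorem~\ref{thm:pent}). Although it has
only four factors, we call this the $q$-pentagon equation, since it supplies
a counterpart of Furusho's theorem, as asked for in
\cite[Section~8]{Hirose}. We also prove the independence of paths expected
there (Corollary~\ref{cor:path}).

As a consequence, $\ICF$ contains the limit of every linear identity among
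finite nested sums of polynomials in $1/(1-q^{n})$ and $1/(1-q^{N-n})$
(Corollary~\ref{cor:finite}). Hirose, Maesaka and Watanabe \cite{HMW} used
such identities to prove two spanning conjectures of Bachmann for the actual
$q$-series. We deduce that both spanning statements already hold modulo
$\ICF$ (Theorem~\ref{thm:span}). The conjecture that $\ICF$ contains
\emph{all} relations among $q$MZVs \cite[Conjecture~28]{Hirose} is not
settled here.

Yamamoto's duality and its generalization proved by Seki \cite{Seki} were
obtained by connected sums. They are identities between functions, and do
not by themselves give membership in $\ICF$. Our strategy is closer to that
of \cite{HS}, where the differential equations are compatible with duality;
a self-dual recursion for finite sums also appears in \cite{HMW}. We obtain
difference equations by refactorizing products of matrices, a standard
device for discrete isomonodromy \cite{Borodin} and Yang--Baxter maps
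\cite{Veselov}. The $q$-pentagon equation is modelled on the cocycle
condition for infinite products of $R$-matrices in \cite{JKOS}.

Section~\ref{sec:idea} illustrates the method, and Section~\ref{sec:review}
recalls Hirose's construction. Section~\ref{sec:eval} describes it without
paths. The dualities, the $q$-pentagon equation and finite sums are treated
in Sections~\ref{sec:dual}, \ref{sec:pent} and~\ref{sec:finite}.
Section~\ref{sec:questions} lists what remains open. Two technical lemmas
are proved in Appendix~\ref{app}.

\subsection*{Notation}
We take $q$ to be an indeterminate, which does not affect the symbolic
construction of \cite{Hirose}. We put
\[
K\coloneqq\Q(q),\qquad \lambda(x)\coloneqq\frac{x}{1-x}.
\]
In a product $\prod_n$ of matrices, $n$ increases from left to right.
Linear maps are extended coefficientwise to matrices and power series.

\section{The basic idea}\label{sec:idea}

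Put $h(M)\coloneqq\sum_{m=1}^M\lambda(q^m)$, and consider the truncated
$q$-multiple polylogarithm ($q$MPL)
\[
\sum_{0<m_1<m_2\le M}z^{m_1}\lambda(q^{m_1})\lambda(q^{m_2}).
\]
For $M\ge n$, its coefficient of $z^n$ is $\lambda(q^n)(h(M)-h(n))$.
As $M\to\infty$, the sum $h(M)$ becomes a $q$MZV, and $q$MZVs satisfy
relations that we do not control. Truncated sums, however, are linearly
independent as functions of $M$. We may therefore replace $h(M)$ by a
letter $b_1$ without ambiguity, and obtain
\[
b_1\sum_{n>0}z^n\lambda(q^n)-\sum_{n>0}z^n\lambda(q^n)h(n).
\]
Series of this kind record exactly the output of Hirose's recursion. They
can also be computed from other $q$-difference equations, and we are free to
choose the most symmetric one.

\section{Review of the confluence relations}\label{sec:review}

\subsection{Words and dualities}
Let $\QB$ be the free algebra on $b_0,b_1,\dots$, and let $\QB^0$ be the span
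of the words not ending in $b_0$. The weight of $w=b_{k_1}\cdots b_{k_d}$ is
$\sum_i\max(k_i,1)$. We define, linearly in $w$,
\[
H_w(M)\coloneqq\sum_{0<m_1<\dots<m_d\le M}\prod_i\lambda(q^{m_i})^{k_i},
\qquad
L(w)(z)\coloneqq\sum_{0=m_0<\dots<m_d}z^{m_d}\prod_i\lambda(q^{m_i})^{k_i}.
\]
For $w\in\QB^0$, the SZ $q$MZV is
$Z^{\SZ}(w)\coloneqq\lim_{M}H_w(M)\in\Q[[q]]$. The stuffle product has the
empty word as its unit and is given by
\[
b_iu*b_jv=b_i(u*b_jv)+b_j(b_iu*v)+b_{i+j}(u*v).
\]
We have $H_{u*v}=H_uH_v$. Under $*$, the algebra $\QB$ is the polynomial
ring in $b_0$ over $\QB^0$, and $\reg_*$ denotes the constant term.

The SZ duality is the involution of $\QB^0$ given by
\[
\tau_{\SZ}(b_0^{d_1-1}b_{c_1}\cdots b_0^{d_r-1}b_{c_r})
\coloneqq b_0^{c_r-1}b_{d_r}\cdots b_0^{c_1-1}b_{d_1}\qquad(c_i,d_i\ge1).
\]
A BZ-admissible index and its dual have the form
\[
\kk=(\{1\}^{d_1-1},c_1+1,\dots,\{1\}^{d_r-1},c_r+1),\quad
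\kk^\dagger=(\{1\}^{c_r-1},d_r+1,\dots,\{1\}^{c_1-1},d_1+1).
\]
The elements
$F_{\BZ}(\kk)\coloneqq(b_{k_1}+b_{k_1-1})\cdots(b_{k_d}+b_{k_d-1})$ form a
basis of a subspace $V_{\BZ}\subset\QB^0$, on which
$\tau_{\BZ}F_{\BZ}(\kk)\coloneqq F_{\BZ}(\kk^\dagger)$. The images of
$\mathrm{id}-\tau_{\BZ}$ and $\mathrm{id}-\tau_{\SZ}$ are denoted by
$I^{\BZ}_{\mathrm{dual}}$ and $I^{\SZ}_{\mathrm{dual}}$.

\subsection{Formal $q$MPLs}
Let $\hat{\mathcal F}$ be the set of symbols
$u=\LL_{k_1,\dots,k_d}(x_1,\dots,x_d)$ with $d\ge0$, $k_i\ge1$,
$x_i\in\{1,z,z^{-1}\}q^{s_i}$, $s_i\in\ZZ$, and
\[
\xi_i\coloneqq x_i\cdots x_d\in zq^{\ZZ}\cup q^{\ZZ_{>0}}\qquad(1\le i\le d).
\]
To such a symbol we attach the series
\[
f_u(t)\coloneqq\sum_{0=m_0<\dots<m_d}t^{m_d}
\prod_i\frac{x_i^{m_i}}{(1-q^{m_i})^{k_i}}\in K[z][[t]].
\]
We use the following subsets of $\hat{\mathcal F}$.
\begin{itemize}
\item $\mathcal F^0$ is defined by $0\le s_i\le k_i$ for all $i$.
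\item $\mathcal G\subset\mathcal F^0$ is defined by $d=0$ or $s_d\ge1$. On
$\mathcal F^0$ the latter condition means $x_d\ne z$.
\item $\hat{\mathcal C}$ consists of the symbols without $z$, and
$\mathcal C\coloneqq\hat{\mathcal C}\cap\mathcal F^0$.
\item $\hat{\mathcal C}_z$ consists of $\LL(\emptyset)$ and the symbols in
which $x_d$ is the one argument involving $z$, and
$\mathcal C^0_z\coloneqq\hat{\mathcal C}_z\cap\mathcal F^0$.
\end{itemize}
For $v\in\hat{\mathcal C}_z$, put $E(v)\coloneqq f_v(1)\in K[[z]]$. The maps
$\pi\colon\Q\mathcal C\to\QB^0$ and $\pi_z\colon\Q\mathcal C_z^0\to\QB$ send
a symbol to the concatenation over $i$ of
$\sum_j\binom{k_i-s_i}{j}b_{k_i-j}$. They satisfy
\begin{equation}\label{eq:pi}
f_u(t)=L(\pi u)(t)\quad(u\in\mathcal C),\qquad
E(v)=L(\pi_zv)\quad(v\in\mathcal C_z^0).
\end{equation}

\subsection{The relations}
Let $\Omega$ be the $\Q$-span of the functions $e_b\coloneqq z/(z-b)$ with
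$b\in\{0\}\cup q^{\ZZ}$. Suppose that $v\in\hat{\mathcal F}$ arises from
$u\in\hat{\mathcal F}$ by multiplying one $z$-dependent argument $x_j$ by
$q$. Then $u$ and $v$ are called adjacent, and
\[
D(u,v)=-D(v,u)\coloneqq
\begin{cases}
u^{\downarrow}\otimes e_0&(k_j>1),\\
u^-\otimes\dfrac{x_j}{1-x_j}-u^+\otimes\dfrac1{1-x_j}&(k_j=1)
\end{cases}
\]
in $\Q\hat{\mathcal F}\otimes\Omega$. Here $u^\downarrow$ has $k_j$ lowered by
one, and $u^\pm$ has the $j$-th position deleted and $x_{j\pm1}$ multiplied
by $x_j$. For $j=1$ the symbol $u^-$ is just the deletion, and for $j=d$ we
put $u^+=0$.

Hirose specifies a standard path of adjacent symbols from $u(z)$ to $u(qz)$,
and defines $\partial u$ as the sum of $D$ along it. He then defines,
recursively in $k_1+\dots+k_d$,
\[
\varphi\coloneqq(\mathrm{id}\otimes S)\circ(\varphi\otimes\mathrm{id})
\circ\partial+\mathrm{Const}.
\]
Here $\mathrm{Const}(u)$ is $u\otimes\LL(\emptyset)$ if
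$u\in\hat{\mathcal C}$, and $0$ otherwise. The map
$S\colon\Q\hat{\mathcal C}_z\otimes\Omega\to\Q\hat{\mathcal C}_z$ is a formal
Jackson integral. We only need that $F=E(S(v\otimes e_b))$ satisfies
\begin{equation}\label{eq:S}
F(0)=0,\qquad F(z)-F(qz)=e_bE(v),
\end{equation}
except for $v\otimes e_b=\LL(\emptyset)\otimes e_0$. This exceptional term
does not occur, whatever paths are used
\cite[Lemma~18 and the proof of Lemma~19]{Hirose}. By
\cite[Section~5.4]{Hirose},
$\varphi(\Q\mathcal F^0)\subset\Q\mathcal C\otimes\Q\mathcal C_z^0$, so that
$\varphi^\pi\coloneqq(\pi\otimes\pi_z)\circ\varphi$ is defined on
$\Q\mathcal F^0$.

Let $R$ be a commutative $\Q$-algebra and $Z\colon\QB^0\to R$ a linear map
with $Z(1)=1$. The confluence relations for $Z$ are
\begin{equation}\label{eq:conf}
Z(\pi(u|_{z=1}))=\sum_iZ(a_i)Z(\reg_*v_i)
\qquad\Bigl(u\in\Q\mathcal G,\ \varphi^\pi(u)=\sum_ia_i\otimes v_i\Bigr).
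\end{equation}
The space $\ICF\subset\QB^0$ is the kernel of the universal solution of these
equations \cite[Definitions~25 and~26]{Hirose}.

\begin{thm}[{\cite[Theorems 27 and 32, Corollary 33]{Hirose}}]\label{thm:H}
The space $\ICF$ is a $*$-ideal contained in $\ker Z^{\SZ}$. A map $Z$ as
above satisfies \eqref{eq:conf} if and only if it is a $*$-homomorphism
vanishing on $\ICF$.
\end{thm}

\section{Formal evaluation of $q$MPLs}\label{sec:eval}

\subsection{Formal limits}
We identify sequences $M\mapsto h(M)\in K$ that agree for large $M$. Let
$\mathcal R\subset K(x)$ be the ring of rational functions whose finite poles
lie in $\{0\}\cup q^{\ZZ}$. For $e\in\ZZ$, let $\cH_e$ be the span of the
sequences $g(q^M)H_w(M)$, where $w$ is a word and $g\in\mathcal R$ has order
at least $e$ at $x=0$. Clearly $\cH_e\cH_{e'}\subset\cH_{e+e'}$.

\begin{lem}\label{lem:seq}
\begin{enumerate}
\item The sequences $H_w$, with $w$ a word, are linearly independent over
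the field of sequences $g(q^M)$, $g\in K(x)$.
\item The space $\cH_e$ is stable under $M\mapsto M\pm1$.
\item If $s(M)-s(M-1)$ lies in $\cH_e$, then $s\in\cH_{\min(e,0)}$.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{app:seq}. The partial sums of the coefficients
of $L(w)$ are the $H_w(M)$. Hence the series $L(w)$, with $w$ a word, are
linearly independent over $K$.

\begin{defn}[Formal limit]
Define the $K$-algebra homomorphism $\Lim\colon\cH_0\to(\KB,*)$ by
\[
\Lim\sum_wg_w(q^M)H_w(M)\coloneqq\sum_wg_w(0)\,w.
\]
Its kernel is $\cH_1$. We write $\cH_e[[z]]$ for the space of sequences in
$K[[z]]$ whose coefficient of each $z^n$ lies in $\cH_e$.
\end{defn}

\begin{defn}[Formal evaluation at $t=1$]
Let $\cN$ be the $K[[z]]$-module of series $f=\sum_{m\ge0}c_mt^m$ with
$(c_m)\in\cH_1[[z]]$. Define the $K[[z]]$-linear map
\[
\ev\colon\cN\to\KB[[z]],\qquad \ev(f)\coloneqq\Lim\sum_{m=0}^Mc_m.
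\]
\end{defn}

In particular, $\ev(L(w)(t))=w$ for $w\in\QB^0$.

\begin{lem}\label{lem:ev}
Let $f\in\cN$ and $\xi\in zq^{\ZZ}\cup q^{\ZZ_{>0}}$. Then $tf$ and
$\lambda(\xi t)f$ lie in $\cN$, and
\[
\ev(tf)=\ev(f),\qquad\ev(\lambda(\xi t)f)=\lambda(\xi)\ev(f).
\]
\end{lem}

\begin{proof}
We have $tf\in\cN$ by Lemma~\ref{lem:seq}(2). The partial sums for $f$ and
$tf$ differ by $c_M$, whose formal limit is zero.

The coefficient of $t^m$ in $\lambda(\xi t)f$ is
$\sum_{m'<m}\xi^{m-m'}c_{m'}$. If $\xi\in zq^{\ZZ}$, each coefficient in $z$
is a finite linear combination of shifted elements of $\cH_1$. If $\xi=q^r$
with $r\ge1$, then $\sum_{m'<m}q^{-rm'}c_{m'}\in\cH_{1-r}[[z]]$ by
Lemma~\ref{lem:seq}(3), and this is multiplied by $q^{rm}$. In both cases
$\lambda(\xi t)f\in\cN$. The last formula follows by applying $\ev$ to
$(1-\xi t)\lambda(\xi t)f=\xi tf$.
\end{proof}

\subsection{A description of $\varphi^\pi$ without paths}
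Let $p$ be the operator $t^m\mapsto\lambda(q^m)t^m$ on series without
constant term. For $u\in\hat{\mathcal F}$ we have
\[
f_u=(1+p)^{k_d}\lambda(\xi_dt)\cdots(1+p)^{k_1}\lambda(\xi_1t),
\]
where each operator acts on everything to its right. Thus $f_u\in\cN$ by
Lemma~\ref{lem:ev}, and we can put
\[
\hat E(u)\coloneqq\ev(f_u)\in\KB[[z]].
\]

\begin{lem}\label{lem:adj}
If $u,v\in\hat{\mathcal F}$ are adjacent and
$D(u,v)=\sum_iu_i\otimes\omega_i$, then
$\hat E(u)-\hat E(v)=\sum_i\omega_i\hat E(u_i)$.
\end{lem}

\begin{proof}
We may assume that $v$ has $qx_j$ in place of $x_j$. The summand of $f_u-f_v$
is that of $f_u$ multiplied by $1-q^{m_j}$. If $k_j>1$, this gives
$f_{u^\downarrow}$. If $k_j=1$ and $j<d$, summing the geometric progression
over $m_{j-1}<m_j<m_{j+1}$ gives $(x_jf_{u^-}-f_{u^+})/(1-x_j)$. If $k_j=1$
and $j=d$, it gives $\lambda(x_dt)f_{u^-}$, and Lemma~\ref{lem:ev} applies.
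\end{proof}

The next statement lifts \cite[Proposition~20]{Hirose} to formal
coefficients.

\begin{prop}\label{prop:phi}
For $u\in\Q\mathcal F^0$, the tensor $\varphi^\pi(u)$ is the unique element
$\sum_ia_i\otimes v_i$ of $\QB^0\otimes\QB$ such that
\[
\hat E(u)=\sum_ia_iL(v_i).
\]
\end{prop}

\begin{proof}
For $\varphi(u)=\sum u'\otimes u''$, put
$F_u\coloneqq\sum\hat E(u')E(u'')$. We show by induction on $k_1+\dots+k_d$
that $F_u=\hat E(u)$ for every symbol $u$ occurring in the recursion. Write
$\partial u=\sum_iu_i\otimes\omega_i$. By \eqref{eq:S}, the induction
hypothesis and Lemma~\ref{lem:adj},
\[
F_u(z)-F_u(qz)=\sum_i\omega_iF_{u_i}=\sum_i\omega_i\hat E(u_i)
=\hat E(u)(z)-\hat E(u)(qz).
\]
Both series have constant term $\hat E(u)$ if $u\in\hat{\mathcal C}$, and $0$
otherwise. Hence they agree, and \eqref{eq:pi} gives the formula. Uniqueness
follows from the linear independence of the $L(w)$.
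\end{proof}

The proof uses no property of the standard path, so it also gives the
following.

\begin{cor}\label{cor:path}
Let $u\in\Q\mathcal F^0$, and run the recursion for $\varphi(u)$ with
arbitrary paths in $\hat{\mathcal F}$. Whenever the result lies in the domain
of $\pi\otimes\pi_z$, its image is $\varphi^\pi(u)$.
\end{cor}

\section{Confluence relations and the dualities}\label{sec:dual}

\subsection{Hirose's identity}
A word in the letters $X,Y_0,Y_1$ is admissible if it neither begins with $X$
nor ends with $Y_1$. Such words
$w=Y_{\mu_1}X^{k_1-1}\cdots Y_{\mu_d}X^{k_d-1}$ correspond to the admissible
augmented indices of \cite{Hirose,Yamamoto}. Their duality is the
anti-automorphism $\tau$ that exchanges $X$ and $Y_1$ and fixes $Y_0$. As in
\cite[Definition~34]{Hirose}, put
\[
\theta(w)\coloneqq\sum_{\varepsilon}(-1)^{\sum_i\mu_i\varepsilon_i}\,
\LL_{k_1,\dots,k_d}\Bigl(\bigl(q^{k_i-1+\varepsilon_{i+1}}
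z^{\varepsilon_i-\varepsilon_{i+1}}\bigr)_{i=1}^d\Bigr)\in\Q\mathcal F^0.
\]
The sum is over $\varepsilon\in\{0,1\}^d$ with $\varepsilon_i=1$ whenever
$\mu_i=0$, and $\varepsilon_{d+1}\coloneqq0$. The following theorem is
\cite[Conjecture~37]{Hirose}.

\begin{thm}\label{thm:dual}
For every admissible word $w$, we have
$\varphi^\pi(\theta(w))\in V_{\BZ}\otimes\QB$ and
\[
\varphi^\pi(\theta(w))=(\tau_{\BZ}\otimes\mathrm{id})
\bigl(\varphi^\pi(\theta(\tau w))\bigr).
\]
\end{thm}

By \cite[Theorems~41 and~42]{Hirose}, the case of words without $Y_0$ implies
the two duality inclusions. We therefore obtain the following.

\begin{cor}\label{cor:dual}
We have $I^{\BZ}_{\mathrm{dual}}+I^{\SZ}_{\mathrm{dual}}\subset\ICF$.
\end{cor}

\subsection{A self-dual operator}
Let $\fA\coloneqq\Q[[z]]\langle\!\langle X,Y_0,Y_1\rangle\!\rangle$ and
$\fJ\coloneqq X\fA+\fA Y_1$. We also use series in these letters with
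coefficients in other $\Q[[z]]$-modules. A congruence modulo $X\fA$ then
means equality on all words not beginning with $X$, and a congruence modulo
$\fJ$ means equality on all admissible words. Put
\[
\alpha\coloneqq1+X,\quad\beta\coloneqq1+Y_1,\quad
\gamma\coloneqq1+X+Y_1-Y_0,\quad
G\coloneqq\frac{\beta\alpha-z\gamma}{1-z}.
\]
These elements are invertible. The map $\tau$ exchanges $\alpha$ and $\beta$,
and fixes $\gamma$ and $G$. Let $\sigma$ be the continuous $\Q[[z]]$-algebra
endomorphism of $\fA$ given by
\[
\sigma(\alpha)=\alpha,\qquad
\sigma(\beta)=\beta'\coloneqq G^{-1}\beta G,\qquad
\sigma(\gamma)=\gamma'\coloneqq\beta^{-1}\gamma\beta'.
\]
It fixes each letter modulo words of length at least two. We have
\begin{equation}\label{eq:G}
\alpha\beta'-z\gamma'=\beta^{-1}(\beta\alpha-z\gamma)\beta'
=(1-z)G=\beta\alpha-z\gamma.
\end{equation}
Together with $\gamma\beta'=\beta\gamma'$, this gives the refactorization
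\begin{equation}\label{eq:refac}
(\alpha-zt\gamma)(1-t\beta')=(1-t\beta)(\alpha-zt\gamma').
\end{equation}

\begin{lem}\label{lem:T}
The operator $\cT(F)\coloneqq\sigma(F)G^{-1}$ preserves $\fJ$ and commutes
with $\tau$.
\end{lem}

\begin{proof}
We have $\cT(XF)=X\cT(F)$ and $\cT(FY_1)=\cT(F)Y_1$, which proves the first
claim. The algebra homomorphisms $\tau\sigma\tau$ and
$F\mapsto G\sigma(F)G^{-1}$ both send
\[
\alpha\mapsto G\alpha G^{-1},\qquad\beta\mapsto\beta,\qquad
\alpha\beta-z\gamma\mapsto(1-z)G,
\]
the last by \eqref{eq:G}. Since $\fA$ has no $z$-torsion, they also agree on
$\gamma$, and so they coincide. Hence
$\tau\cT(F)=G^{-1}\tau\sigma(F)=\sigma(\tau F)G^{-1}=\cT(\tau F)$.
\end{proof}

\begin{prop}\label{prop:qdiff}
The series $\Phi(z)\coloneqq\sum_{w\ \mathrm{admissible}}\hat E(\theta(w))\,w$
satisfies
\[
\Phi(qz)\equiv\cT(\Phi(z))\pmod{\fJ}.
\]
\end{prop}

\begin{proof}
For every word $w=Y_{\mu_1}X^{k_1-1}\cdots Y_{\mu_d}X^{k_d-1}$, admissible or
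not, put
\[
f_w(t)\coloneqq\sum_{0=m_0<\dots<m_d}t^{m_d}\prod_i
\frac{q^{(k_i-1)m_i}}{(1-q^{m_i})^{k_i}}
\bigl(\mu_i+(-1)^{\mu_i}q^{m_{i-1}}z^{m_i-m_{i-1}}\bigr).
\]
Expanding the product shows that $f_w=f_{\theta(w)}$ for admissible $w$. For
every $w$, it also shows that $f_w(qt)$ is a linear combination of series
$f_u$ with $u\in\hat{\mathcal F}$, so $f_w(qt)\in\cN$. By definition,
\begin{align*}
f_{wX}(t)-f_{wX}(qt)&=f_w(qt)\qquad(w\ne1),\\
f_{wY_0}(t)-f_{wY_0}(qt)&=\lambda(zt)f_w(qt),\\
f_{wY_1}(t)-f_{wY_1}(qt)&=\lambda(t)f_w(t)-\lambda(zt)f_w(qt).
\end{align*}
For $f(t;z)\coloneqq\sum_wf_w(t)w$, these equations read
\begin{equation}\label{eq:lax}
f(t;z)\frac{1-t\beta}{1-t}\equiv f(qt;z)\frac{\alpha-zt\gamma}{1-zt}
\pmod{X\fA}.
\end{equation}

Put $h(t)\coloneqq f(t;qz)(\alpha-zt\gamma)/(1-zt)$. By \eqref{eq:lax} with
$qz$ in place of $z$, we have $h(qt)\equiv f(t;qz)(1-t\beta)/(1-t)$. Hence
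\eqref{eq:refac} gives
\[
h(t)\frac{1-t\beta'}{1-t}\equiv h(qt)\frac{\alpha-zt\gamma'}{1-zt},
\qquad h(0)\equiv1\pmod{X\fA}.
\]
These conditions determine the coefficients of $t^m$ successively, since
$1-q^m\alpha$ is invertible for $m\ge1$. They are also satisfied by
$\sigma(f(t;z))$. Therefore
\begin{equation}\label{eq:h}
h(t)\equiv\sigma(f(t;z))\pmod{X\fA}.
\end{equation}

Let $\Psi(z)\coloneqq\ev(f(qt;z))$. Modulo $\fJ$, the left-hand side of
\eqref{eq:lax} is $f(t;z)$. Applying $\ev$ to the coefficients of admissible
words and using Lemma~\ref{lem:ev}, we get
\[
\Phi(z)\equiv\Psi(z)\frac{\alpha-z\gamma}{1-z}
\equiv\Psi(z)\frac{\alpha\beta-z\gamma}{1-z}\pmod{\fJ}.
\]
By \eqref{eq:G}, $\sigma$ maps the last fraction to $G$. Thus \eqref{eq:h}
yields
\[
\cT(\Phi(z))\equiv\sigma(\Psi(z))\equiv\ev(h(qt))
=\Psi(qz)\frac{\alpha-qz\gamma}{1-qz}\equiv\Phi(qz)\pmod{\fJ}.\qedhere
\]
\end{proof}

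\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By Lemma~\ref{lem:T}, $\cT$ induces an operator $\sum_{j\ge0}z^j\cT_j$ on
series of admissible words. Each $\cT_j$ has rational coefficients, commutes
with $\tau$ and does not shorten words, and $\cT_0-1$ strictly lengthens them.
Write $\Phi=\sum_n\Phi_nz^n$. Proposition~\ref{prop:qdiff} gives
\[
\Phi_n=(q^n-\cT_0)^{-1}\sum_{j=1}^n\cT_j\Phi_{n-j}\qquad(n\ge1).
\]
Only $\varepsilon=0$ contributes to the constant term, so
\[
\Phi_0=\sum_{\kk\ \text{BZ-admissible}}F_{\BZ}(\kk)\,
Y_1X^{k_1-1}\cdots Y_1X^{k_d-1}.
\]
Thus $\Phi_0$ has coefficients in $K\otimes V_{\BZ}$ and satisfies
$\tau\Phi_0=\tau_{\BZ}\Phi_0$, where $\tau_{\BZ}$ acts on the coefficients.
The recursion passes both properties to every $\Phi_n$. Hence
\[
\hat E(\theta(w))\in(K\otimes V_{\BZ})[[z]],\qquad
\hat E(\theta(w))=\tau_{\BZ}\hat E(\theta(\tau w)).
\]
The theorem now follows from Proposition~\ref{prop:phi} and the linear
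independence of the series $L(v)$.
\end{proof}

\section{Confluence relations and the $q$-pentagon equation}\label{sec:pent}

\subsection{The equation}
A \emph{character} is a $\Q$-algebra homomorphism $Z\colon(\QB^0,*)\to R$.
We extend it to $(\QB,*)$ by $Z(b_0)=0$. A \emph{loop} is an upper
unitriangular matrix over $\Q[\lambda(x)]$. For a loop
$U=1+\sum_{k\ge0}U_k\lambda(x)^k$, put
\[
\Gamma_Z[U]\coloneqq Z\Bigl(\Lim\prod_{n=1}^MU(q^n)\Bigr)
=\sum_{d\ge0}\ \sum_{k_1,\dots,k_d\ge0}
Z(b_{k_1}\cdots b_{k_d})\,U_{k_1}\cdots U_{k_d}.
\]
If $\kappa$ is a constant loop, the entries of $\kappa^M-1$ are polynomials
in $M=H_{b_0}(M)$ without constant term. Hence
\begin{equation}\label{eq:const}
\Gamma_Z[\kappa]=1,\qquad
\Gamma_Z[\kappa U]=\Gamma_Z[U]\quad\text{if }\kappa U=U\kappa.
\end{equation}

\begin{defn}
A \emph{Yang--Baxter triple} is a triple $(A,B,C)$ of loops of the same size
such that
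\begin{equation}\label{eq:YB}
A(x)B(xz)C(z)=C(z)B(xz)A(x).
\end{equation}
\end{defn}

\begin{thm}\label{thm:pent}
A character $Z$ vanishes on $\ICF$ if and only if
\begin{equation}\label{eq:pent}
\Gamma_Z[BA]\,\Gamma_Z[B(0)C]=\Gamma_Z[BC]\,\Gamma_Z[B(0)A]
\end{equation}
for every Yang--Baxter triple. Equivalently, $\ICF$ is the $*$-ideal
generated by the entries of the differences of the two sides for
$Z=\mathrm{id}$.
\end{thm}

\begin{example}
Let $P=E_{12}$ and $Q=E_{23}$ be $3\times3$ matrix units. The loops
$A=1+P+Q+P\lambda$, $B=1+Q\lambda$ and $C=1-(P+Q)\lambda$ satisfy
\eqref{eq:YB}, because
\begin{equation}\label{eq:three}
\lambda(x)\lambda(z)=\lambda(xz)\bigl(1+\lambda(x)+\lambda(z)\bigr).
\end{equation}
The upper right entry of \eqref{eq:pent} gives $Z(b_2)=Z(b_0b_1)$.
\end{example}

Put $\cP\coloneqq\Q[\lambda(x),\lambda(z),\lambda(xz)]$. The following lemma,
proved in Appendix~\ref{app:gen}, provides enough Yang--Baxter triples.

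\begin{lem}\label{lem:gen}
Let $(x_1,x_2,x_3)$ be an ordering of $(x,z,xz)$, and let $U$ be an upper
unitriangular matrix over $\cP$. There exist loops $V_1,V_2,V_3$ of a common
size, an algebra $\fU$ of rational matrices containing the coefficients of
$V_1$ and $V_2$, and an algebra homomorphism $\eta$ from $\fU$ to matrices
over $\Q[\lambda(x_3)]$, such that
\[
V_3(x_3)V_1(x_1)V_2(x_2)=V_2(x_2)V_1(x_1)V_3(x_3),\qquad
\eta\bigl(V_1(x_1)V_2(x_2)\bigr)=U.
\]
Here $\eta$ is extended $\cP$-linearly.
\end{lem}

\subsection{Nested sums with a moving pole}
Put $\Lambda\coloneqq\Q[\lambda(z)]$ and
$\cW\coloneqq\bigoplus_{r\ge0}\cP^{\otimes_\Lambda r}$. We write pure tensors
as words $g=(g_1,\dots,g_r)$. We give $\cW$ the stuffle product, in which two
letters merge to their product in $\cP$. Identifying $b_k$ with the letter
$\lambda(x)^k$ makes $\QB$ a subalgebra of $\cW$.

We define two $\Lambda$-algebra homomorphisms
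\[
\Sigma_0\colon\cW\to\KB[[z]],\qquad\Sigma_1\colon\cW\to\QB((z-1)).
\]
The first is
\[
\Sigma_0(g)\coloneqq\Lim H_g,\qquad
H_g(M)\coloneqq\sum_{0<n_1<\dots<n_r\le M}\prod_ig_i(q^{n_i},z).
\]
The Taylor coefficients of $g_i$ at $z=0$ lie in $\Q[x,\lambda(x)]$, so
$H_g\in\cH_0[[z]]$ by Lemma~\ref{lem:seq}. The second is obtained by expanding
each letter at $z=1$. The coefficients of this expansion lie in
$\Q[\lambda(x)]$, since
\[
\lambda(xz)=\frac{z\lambda(x)}{1-(z-1)\lambda(x)}.
\]

Let $\cW_0$ be the $\Q$-span of the words whose letters are monomials in
$\lambda(x)$ and $\lambda(xz)$. For $g\in\cW_0$, the series $\Sigma_1(g)$ has
no pole, and we denote its constant term by $g|_{z=1}$. We call such a word
convergent if it does not end with the letter $b_0$, and we let $\cV$ be the
$\Q$-span of the convergent words. Induction on the number of final letters
$b_0$ gives
\begin{equation}\label{eq:reg}
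\cW_0=\cV+b_0*\cW_0.
\end{equation}
The same holds within the words whose letters are powers of $\lambda(xz)$.

For a convergent word $g$, put
\begin{equation}\label{eq:fg}
f_g(t)\coloneqq p\,g_1(t,z)\,p\,g_2(t,z)\cdots p\,g_r(t,z)
=\sum_{0<n_1<\dots<n_r}\prod_ig_i(q^{n_i}t,z).
\end{equation}
The second equality holds $q$-adically in each coefficient, since
$(pf)(t)=\sum_{n>0}f(q^nt)$. Comparing with
$L(b_{l_1}\cdots b_{l_d})(t)=p^{l_d}\lambda(t)\cdots p^{l_1}\lambda(t)$, we
recover the operator form of SZ duality (cf.\ \cite{Zhao}):
\begin{equation}\label{eq:SZop}
f_g(t)=L(\tau_{\SZ}g)(t)\qquad(g\in\QB^0).
\end{equation}

\begin{lem}\label{lem:transpose}
For every $u\in\Q\mathcal G$ there is $g\in\cV$, and for every $g\in\cV$ there
is $u\in\Q\mathcal G$, such that
\[
\Sigma_0(g)=\tau_{\SZ}\hat E(u),\qquad g|_{z=1}=\tau_{\SZ}\pi(u|_{z=1}).
\]
\end{lem}

\begin{proof}
A symbol $u\in\mathcal G$ has arguments
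$x_i=z^{\varepsilon_i-\varepsilon_{i+1}}q^{s_i}$, with
$\varepsilon_i\in\{0,1\}$ arbitrary and $\varepsilon_{d+1}=0$. Then
\[
f_u=\rho_d\,\lambda(z^{\varepsilon_d}t)\cdots
\rho_1\,\lambda(z^{\varepsilon_1}t),\qquad
\rho_i\coloneqq p^{s_i}(1+p)^{k_i-s_i}.
\]
The possible $\rho_i$ span $\Q[p]$ for $i<d$, and $p\Q[p]$ for $i=d$. Hence
the $f_u$ with $u\in\mathcal G$ and the $f_g$ with $g$ convergent span the
same $\Q$-vector space. We choose $u$ and $g$ with $f_u=f_g$.

We have $\hat E(u)=\ev(f_u)$ and $\pi(u|_{z=1})=\ev(f_u|_{z=1})$. After
taking coefficients in $z$ or setting $z=1$, it suffices to prove the
following claim. If $g_1,\dots,g_r\in\Q[x,\lambda(x)]$, and $r=0$ or
$g_r(0)=0$, then
\[
f_g\in\cN,\qquad\ev(f_g)\in K\otimes\QB^0,\qquad
\Lim H_g=\tau_{\SZ}\ev(f_g).
\]
We use induction on $r$. By multilinearity, each $g_i$ may be taken to be
$\lambda(x)^k$ with $k\ge0$ or $x^j$ with $j\ge1$. If all letters are of the
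first kind, the claim follows from \eqref{eq:SZop}.

Suppose that $g_i=x^j$. Let $g^\pm$ be obtained by deleting $g_i$ and
multiplying $g_{i\pm1}$ by $x^j$. For $i=1$ the word $g^-$ is just the
deletion, and for $i=r$ we put $g^+=0$. Summing over $n_i$ gives
\[
(1-q^j)H_g\equiv q^jH_{g^-}-H_{g^+}\pmod{\cH_1}.
\]
Indeed, the only further term is
$-q^{j(M+1)}H_{(g_1,\dots,g_{r-1})}(M)$, which occurs for $i=r$. The same
summation in \eqref{eq:fg} gives $(1-q^j)f_g=q^jf_{g^-}-f_{g^+}$, except that
for $i=1$ the term $f_{g^-}$ is multiplied by $t^j$. By Lemma~\ref{lem:ev},
this factor does not change $\ev$. The induction hypothesis applies to
$g^\pm$ and proves the claim.
\end{proof}

For an upper unitriangular matrix $U$ over $\cP$, let
$[U]\coloneqq\sum_{r\ge0}(U-1)^{\otimes r}$, where matrices are multiplied
and their entries are concatenated. This is a unitriangular matrix over
$\cW$, and $H_{[U]}(M)=\prod_{n=1}^MU(q^n,z)$. For a Yang--Baxter triple, put
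\[
\Pi\coloneqq[B(xz)A(x)]*[B(0)C(xz)]-[B(xz)C(xz)]*[B(0)A(x)].
\]
Its entries lie in $\cW_0$, and \eqref{eq:pent} says that $Z(\Pi|_{z=1})=0$.

\begin{lem}\label{lem:Pi}
For every character $Z$, we have $Z\Sigma_0(\Pi)=0$.
\end{lem}

\begin{proof}
Let $P_1,\dots,P_4$ be the images of the four brackets under $Z\Sigma_0$, in
the order written, and put $\kappa\coloneqq B(0)C(0)$. By \eqref{eq:YB} at
$(q^n,qz)$,
\[
B(qz)C(qz)\prod_{n=1}^MB(q^{n+1}z)A(q^n)
=\Bigl(\prod_{n=1}^MB(q^nz)A(q^n)\Bigr)B(q^{M+1}z)C(qz).
\]
Taking formal limits gives the first of the following equations. The other
two follow by shifting $n$.
\begin{align*}
B(qz)C(qz)P_1(qz)&=P_1(z)B(0)C(qz),\\
B(0)C(qz)P_2(qz)&=P_2(z)\kappa,\\
B(qz)C(qz)P_3(qz)&=P_3(z)\kappa.
\end{align*}
By the first equation, $P_4=P_1(0)$ commutes with $\kappa$. By
\eqref{eq:const}, $P_2(0)=P_3(0)=1$. Hence $F\coloneqq P_1P_2-P_3P_4$
satisfies
\[
F(0)=0,\qquad B(qz)C(qz)F(qz)=F(z)\kappa.
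\]
A lowest nonzero coefficient $F_n$ would satisfy
$q^n\kappa F_n\kappa^{-1}=F_n$ with $n\ge1$. This is impossible, since
conjugation by $\kappa$ is unipotent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pent}}
Suppose first that $Z(\ICF)=0$. By Corollary~\ref{cor:dual},
$Z\tau_{\SZ}=Z$ on $\QB^0$. Let $g\in\cV$, choose $u$ as in
Lemma~\ref{lem:transpose}, and write $\varphi^\pi(u)=\sum_va_v\otimes v$, the
sum being over words $v$. By Proposition~\ref{prop:phi} and \eqref{eq:conf},
\[
Z\Sigma_0(g)=\sum_vZ(a_v)L(v),\qquad Z(g|_{z=1})=\sum_vZ(a_v)Z(\reg_*v).
\]
The $L(v)$ are linearly independent, so $Z\Sigma_0(g)=0$ implies
$Z(g|_{z=1})=0$. This implication extends to $g\in\cW_0$ by \eqref{eq:reg},
because both maps vanish on $b_0*\cW_0$. By Lemma~\ref{lem:Pi} it applies to
the entries of $\Pi$, and gives \eqref{eq:pent}.

Conversely, suppose that \eqref{eq:pent} holds for all triples. We proceed in
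three steps.

\emph{Step 1: expansion at $z=1$.}
Let $\zeta\coloneqq1+\epsilon\in\Q[\epsilon]/(\epsilon^n)$. If $(A,B,C)$ is a
Yang--Baxter triple, so is $(A(x),B(\zeta x),C(\zeta x))$, once we replace
elements of $\Q[\epsilon]/(\epsilon^n)$ by their matrices in the regular
representation. For this triple, \eqref{eq:pent} says that $Z\Sigma_1(\Pi)$
vanishes modulo $(z-1)^n$. Since $n$ is arbitrary, Lemma~\ref{lem:Pi} shows
that the ideal
\[
\mathcal K\coloneqq\ker(Z\Sigma_0)\cap\ker(Z\Sigma_1)\subset\cW
\]
contains the entries of every $\Pi$. It also contains $b_0$.

\emph{Step 2: separation of the two poles.}
Write a word $v\in\QB$ as $v'b_0^j$ with $v'\in\QB^0$. Let $\iota(v)\in\cW$ be
$\lambda(z)^j$ times the word obtained from $\tau_{\SZ}v'$ by replacing each
$b_k$ by $\lambda(xz)^k$. The image of the linear map $\iota$ is the
$\Lambda$-span of the convergent words in the letters $\lambda(xz)^k$. By
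\eqref{eq:SZop}, $f_{\iota v'}(t)=L(v')(zt)$. The claim in the proof of
Lemma~\ref{lem:transpose} and the identity $L(v)=\lambda(z)^jL(v')$ then give
\begin{equation}\label{eq:iota}
\Sigma_0(\iota v)=L(v).
\end{equation}

We show that every $g\in\cW$ satisfies a congruence
\begin{equation}\label{eq:sep}
g\equiv\sum_vc_v*\iota(v)\pmod{\mathcal K},\qquad c_v\in\QB^0.
\end{equation}
The word $(g_1,\dots,g_r)$ is the upper right entry of $[U]$ for
$U=1+\sum_ig_iE_{i,i+1}$. Apply Lemma~\ref{lem:gen} with
$(x_1,x_2,x_3)=(xz,x,z)$. Then $(A,B,C)\coloneqq(V_2,V_1,V_3)$ is a
Yang--Baxter triple, and the entries of $[U]=\eta[B(xz)A(x)]$ are
$\Lambda$-linear combinations of those of $[B(xz)A(x)]$. By Step~1,
\[
[B(xz)A(x)]\equiv[B(xz)C(xz)]*[B(0)A(x)]*[B(0)C(xz)]^{-1}\pmod{\mathcal K}.
\]
Each entry on the right is a linear combination of products of a word in the
letters $\lambda(x)^k$ and a word in the letters $\lambda(xz)^k$. Since
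$b_0\in\mathcal K$, both words may be taken convergent. This proves
\eqref{eq:sep}.

\emph{Step 3: taking residues.}
For a Laurent series $F$ in $z-1$, put
\[
\operatorname{res}(F)\coloneqq\operatorname*{Res}_{z=1}\frac{F\,dz}{z(z-1)}.
\]
Adapting the proof of \cite[Theorem~1]{Hirose}, we show that
\begin{equation}\label{eq:res}
\operatorname{res}\Sigma_1(\iota v)=\tau_{\SZ}\reg_*v\qquad(v\in\QB).
\end{equation}
For $v\in\QB^0$ this is the definition of $\iota$. It remains to treat
$v*b_0$. The operator $z\,d/dz$ acts on $\cW$ by the Leibniz rule, commutes
with $\Sigma_0$ and $\Sigma_1$, and preserves the image of $\iota$. By
\eqref{eq:iota}, $\Sigma_0$ is injective on this image. Hence the identity
$L(v*b_0)=(z\,d/dz+\lambda(z))L(v)$ of \cite[Lemma~43]{Hirose} implies
\[
\iota(v*b_0)=\Bigl(z\frac d{dz}+\lambda(z)\Bigr)\iota(v),\qquad
\frac{\Sigma_1\iota(v*b_0)}{z(z-1)}
=\frac d{dz}\,\frac{\Sigma_1\iota(v)}{z-1}.
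\]
A derivative has no residue, which proves \eqref{eq:res}.

Now let $u\in\Q\mathcal G$ and $\varphi^\pi(u)=\sum_va_v\otimes v$. Choose
$g\in\cV$ as in Lemma~\ref{lem:transpose}, and put
$Z'\coloneqq Z\tau_{\SZ}$ on $\QB^0$. Applying $Z\Sigma_0$ to \eqref{eq:sep}
gives $\sum_vZ'(a_v)L(v)=\sum_vZ(c_v)L(v)$, so $Z(c_v)=Z'(a_v)$ for every
word $v$. Applying $\operatorname{res}Z\Sigma_1$ to \eqref{eq:sep} and using
\eqref{eq:res}, we get
\[
Z'(\pi(u|_{z=1}))=Z(g|_{z=1})=\sum_vZ'(a_v)Z'(\reg_*v).
\]
Thus $Z'$ satisfies \eqref{eq:conf}, and it vanishes on $\ICF$ by
Theorem~\ref{thm:H}. By Corollary~\ref{cor:dual}, $Z'=Z'\tau_{\SZ}=Z$. Hence
$Z(\ICF)=0$.

The statement about ideals follows by taking for $Z$ the quotient maps by the
two ideals in question.\qed

\section{Confluence relations and finite sums}\label{sec:finite}

\subsection{Limits of finite identities}
For an upper unitriangular matrix $U(x,z)$ over $\cP$, put
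\[
Q_U(M)\coloneqq\prod_{n=1}^MU(q^n,q^{M+1-n}).
\]

\begin{thm}\label{thm:finite}
The entries of $Q_U$ lie in $\cH_0$. A character $Z$ vanishes on $\ICF$ if
and only if, for every $U$,
\begin{equation}\label{eq:two}
Z(\Lim Q_U)=\Gamma_Z[U(x,0)]\;\Gamma_Z[U(0,x)^{-1}]^{-1}.
\end{equation}
\end{thm}

\begin{proof}
First let $U=C(z)^{-1}A(x)$ for a Yang--Baxter triple. Equation \eqref{eq:YB}
is equivalent to $B(xz)^{-1}C(z)^{-1}A(x)B(xz)=A(x)C(z)^{-1}$. Applying this
to every factor of $Q_U(M-1)$ gives
\[
C(q^M)^{-1}B(q^M)^{-1}\,Q_U(M-1)\,B(q^M)A(q^M)=Q_U(M).
\]
By induction,
\[
Q_U(M)=\Bigl(\prod_{n=1}^M(BC)(q^n)\Bigr)^{-1}\prod_{n=1}^M(BA)(q^n).
\]
Thus $Q_U$ has entries in $\cH_0$, and the left-hand side of \eqref{eq:two}
is $\Gamma_Z[BC]^{-1}\Gamma_Z[BA]$.

Setting $z=0$ in \eqref{eq:YB} shows that $B(0)C(0)$ commutes with $B(0)A$.
Setting $x=0$ shows that $B(0)A(0)$ commutes with $B(0)C$. By
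\eqref{eq:const}, the right-hand side of \eqref{eq:two} is
\[
\Gamma_Z[C(0)^{-1}A]\,\Gamma_Z[A(0)^{-1}C]^{-1}
=\Gamma_Z[B(0)A]\,\Gamma_Z[B(0)C]^{-1}.
\]
For this $U$, therefore, \eqref{eq:two} is equivalent to \eqref{eq:pent}.

For general $U$, apply Lemma~\ref{lem:gen} with $(x_1,x_2,x_3)=(z,x,xz)$.
Then $(A,B,C)\coloneqq(V_2,V_3^{-1},V_1^{-1})$ is a Yang--Baxter triple, and
$U=\eta(U')$ with $U'\coloneqq C(z)^{-1}A(x)$. Write $\eta_c$ for the
specialization of $\eta$ at $x_3=c$. We have
$Q_U(M)=\eta_{q^{M+1}}(Q_{U'}(M))$. Hence $Q_U$ has entries in $\cH_0$, and
$\Lim Q_U=\eta_0(\Lim Q_{U'})$. Also $U(x,0)=\eta_0U'(x,0)$ and
$U(0,z)=\eta_0U'(0,z)$. Thus \eqref{eq:two} for $U'$ implies \eqref{eq:two}
for $U$. The assertion now follows from Theorem~\ref{thm:pent}.
\end{proof}

Let $g=(g_1,\dots,g_r)$ be a tuple in $\Q[\lambda(x),\lambda(z)]$ with $r=0$
or $g_r(0,z)=0$. Put
\[
\zeta_N(g)\coloneqq\sum_{0<n_1<\dots<n_r<N}\prod_ig_i(q^{n_i},q^{N-n_i}).
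\]
Let $\bar g\in\QB^0$ be the concatenation of the $g_i(x,0)$, with
$\lambda(x)^k$ replaced by $b_k$. Then $\zeta_N(g)$ tends to
$Z^{\SZ}(\bar g)$ as $N\to\infty$.

\begin{cor}\label{cor:finite}
If a finite $\Q$-linear combination $\sum_gc_g\zeta_N(g)$ vanishes for all
large $N$, then $\sum_gc_g\bar g\in\ICF$.
\end{cor}

\begin{proof}
Let $Z$ be the quotient map by $\ICF$. The upper right entry of $Q_U(M)$ for
$U=1+\sum_ig_iE_{i,i+1}$ is $\zeta_{M+1}(g)$. The matrix $U(0,x)$ fixes the
last basis vector, and hence so does the last factor of \eqref{eq:two}.
Therefore $Z(\Lim\zeta_{M+1}(g))$ is the upper right entry of
$\Gamma_Z[U(x,0)]$, which is $Z(\bar g)$. Summing over $g$ gives the result.
\end{proof}

\subsection{Spanning sets modulo confluence}
We use the following two families of finite sums. For
$\kk\in(\{\bar1\}\cup\ZZ_{\ge1})^r$ with $k_r\ne\bar1$, where $\bar1$ is a
formal symbol, let $J\coloneqq\{i\mid k_i=\bar1\}$ and consider
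\begin{equation}\label{eq:dag}
\sum_{\substack{0<n_1\le\dots\le n_r<N\\ n_i<n_{i+1}\ (i\notin J)}}
\ \prod_{i\in J}\frac1{1-q^{N-n_i}}
\prod_{i\notin J}\frac{q^{n_i}}{(1-q^{n_i})^{k_i}}.
\end{equation}
For a BZ-admissible index $\kk$, consider
\begin{equation}\label{eq:dia}
\sum_{J\subset\{i\mid k_i=1\}}\
\sum_{\substack{0<n_1\le\dots\le n_r<N\\ n_i<n_{i+1}\ (i\notin J)}}
\ \prod_{i\in J}\frac{q^{N-n_i}}{1-q^{N-n_i}}
\prod_{i\notin J}\frac{q^{(k_i-1)n_i}}{(1-q^{n_i})^{k_i}}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{HMW}}]\label{thm:HMW}
Each of these sums equals $H_v(N-1)$ for all $N\ge1$, with $v$ independent of
$N$. For \eqref{eq:dag}, $v$ is an integral combination of words without
$b_0$. For \eqref{eq:dia}, $v$ is an integral combination of elements
$F_{\BZ}(\boldsymbol l)$ with all $l_i\ge2$.
\end{thm}

\begin{thm}\label{thm:span}
The following hold modulo $\ICF$.
\begin{enumerate}
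\item Every word in $\QB^0$ of weight $n$ is an integral combination of words
without $b_0$ of weight at most $n$. In particular, the words of weight at
most $n$ span a space of dimension at most $2^n$.
\item Every $F_{\BZ}(\kk)$ is an integral combination of elements
$F_{\BZ}(\boldsymbol l)$ with all $l_i\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
Splitting each weak inequality into a strict inequality and an equality
expresses \eqref{eq:dag} and \eqref{eq:dia} as linear combinations of sums
$\zeta_N(g)$. For $v\in\QB^0$, the sum $H_v(N-1)$ is also such a combination.
So Corollary~\ref{cor:finite} applies to the identities of
Theorem~\ref{thm:HMW}.

In \eqref{eq:dia}, only $J=\emptyset$ survives under $g\mapsto\bar g$, and it
gives $F_{\BZ}(\kk)$. This proves (2).

For (1), let $w$ be a nonempty word of weight $n$, and let $\kk$ be its index
with each $0$ replaced by $\bar1$. Under $g\mapsto\bar g$, the sum
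\eqref{eq:dag} gives $w$ plus an integral combination of words in $\QB^0$ of
smaller weight. By induction on $n$, it suffices to show that the element $v$
of Theorem~\ref{thm:HMW} has weight at most $n$. Suppose that its highest
weight is $n'>n$. The sum \eqref{eq:dag} has a pole of order at most $n$ at
$q=1$. Multiplying the identity by $(1-q)^{n'}$ and letting $q\to1$ would then
give a nontrivial linear relation among the classical sums
$\sum_{0<m_1<\dots<m_d<N}\prod_im_i^{-l_i}$, valid for all $N$. These are
well known to be linearly independent (see \cite[Section~2.3]{HMW}), a
contradiction. Finally, there are $2^n$ words without $b_0$ of weight at
most $n$.
\end{proof}

\section{Further questions}\label{sec:questions}

\begin{itemize}
\item \textbf{Completeness.} We have neither proved nor disproved that
$\ICF=\ker Z^{\SZ}$. By Theorem~\ref{thm:pent}, this equality says that the
stuffle product and \eqref{eq:pent} generate all relations. By
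Theorem~\ref{thm:span}, it is enough to check it on linear combinations of
words without $b_0$.
\item \textbf{Smaller spanning sets.} The classical confluence relations
reduce every index to entries $2$ and $3$ by a $2$-adic argument
\cite{HiroseDD}. It would be interesting to find a reduction to bounded
entries modulo $\ICF$.
\end{itemize}

\appendix
\section{Proofs of two lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:seq}}\label{app:seq}
The argument is standard in difference algebra (cf.\ \cite{Karr}). It rests on
\begin{equation}\label{eq:Hrec}
H_{wb_k}(M)-H_{wb_k}(M-1)=\lambda(q^M)^kH_w(M-1).
\end{equation}
Put $\delta g(x)\coloneqq g(x)-g(x/q)$. By partial fractions, $\mathcal R$ has
the $K$-basis consisting of $x^j$ $(j\in\ZZ)$ and $\lambda(q^ix)^k$
$(i\in\ZZ,\ k\ge1)$. The substitution $x\mapsto x/q$ multiplies $x^j$ by
$q^{-j}$ and shifts $i$. Hence $\delta$ has kernel $K$ on $\mathcal R$, and
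\begin{equation}\label{eq:dec}
\mathcal R=\delta\mathcal R\oplus K[\lambda(x)].
\end{equation}
Suppose that $g\in K(x)$ and $\delta g\in K[\lambda(x)]$. If $g$ had a finite
pole outside $\{0\}\cup q^{\ZZ}$, an extreme pole in its $q^{\ZZ}$-orbit would
give a pole of $\delta g$ in that orbit. So $g\in\mathcal R$, and $g$ is
constant by \eqref{eq:dec}.

(1) Suppose that $\sum_wg_w(q^M)H_w(M)=0$ is a nontrivial relation. Choose it
with the smallest maximal length $d$, and then with the fewest words of length
$d$. Clearly $d\ge1$. Normalize it so that $g_{vb_k}=1$ for one word $vb_k$ of
length $d$. Subtracting the relation at $M-1$ and using \eqref{eq:Hrec}, we get
\[
\sum_w\Bigl(\delta g_w+\sum_jg_{wb_j}\lambda^j\Bigr)(q^M)\,H_w(M-1)=0.
\]
This has fewer words of length $d$, so all its coefficients vanish. Hence
$g_w$ is constant for $w$ of length $d$, and
$\delta g_v=-\sum_jg_{vb_j}\lambda^j$ is a nonzero element of $K[\lambda(x)]$.
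This contradicts the preceding paragraph.

(2) This follows from \eqref{eq:Hrec} by induction on the length of words.

(3) We may assume $e\le0$. By (2) and linearity, it suffices to treat
$s(M)-s(M-1)=g(q^M)H_w(M-1)$ with $g$ of order at least $e$. Write
$g=\delta G+\sum_kc_k\lambda^k$ by \eqref{eq:dec}. Then $G$ has order at least
$e$, since $\delta x^j=(1-q^{-j})x^j$. Put
\[
s_0(M)\coloneqq G(q^M)H_w(M)+\sum_kc_kH_{wb_k}(M)\in\cH_e.
\]
The increment of $s_0-s$ is $G(q^M)(H_w(M)-H_w(M-1))$. It is zero if $w$ is
empty, and otherwise it has the original form with a shorter word. Since
constants lie in $\cH_e$, induction on the length completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:gen}}\label{app:gen}
Put $\lambda_i\coloneqq\lambda(x_i)$. Equation \eqref{eq:three} expresses
$\lambda_1\lambda_2$ as a linear combination of $\lambda_1\lambda_3$,
$\lambda_2\lambda_3$ and $\lambda(xz)$. So every polynomial in the $\lambda_i$
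can be rewritten, without raising its total degree, in terms of monomials not
divisible by $\lambda_1\lambda_2$. These monomials are linearly independent,
as their poles along $x_1=1$ and $x_2=1$ show. Thus
\[
\cP=\cP_1\oplus\cP_2,\qquad\cP_1\coloneqq\lambda_1\Q[\lambda_1,\lambda_3],
\quad\cP_2\coloneqq\Q[\lambda_2,\lambda_3],
\]
and the projections $\mathrm{pr}_i$ do not raise the degree.

Let $\mathfrak n$ be a nilpotent $\Q$-algebra and
$\nu\in\mathfrak n\otimes\cP$. Then $1+\nu=(1+\nu_1)(1+\nu_2)$ with
$\nu_i\in\mathfrak n\otimes\cP_i$. Indeed, the iteration
\begin{equation}\label{eq:iter}
\nu_i\longleftarrow\mathrm{pr}_i(\nu-\nu_1\nu_2)\qquad(i=1,2),
\end{equation}
started at zero, stabilizes modulo each successive power of $\mathfrak n$.

Take letters $v_{1,k}$ $(k\ge1)$ and $v_{2,k}$ $(k\ge0)$, each of weight
$\max(k,1)$. Let $\fU$ be the free $\Q$-algebra on these letters modulo the
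words of weight greater than $n$. It is finite-dimensional. Put
$V_i(x_i)\coloneqq1+\sum_kv_{i,k}\lambda_i^k$, and factor
\[
V_2(x_2)V_1(x_1)=V_1'V_2',\qquad V_i'=1+\sum_kv'_{i,k}\lambda_i^k,\quad
v'_{i,k}\in\fU\otimes\Q[\lambda_3].
\]
By \eqref{eq:iter}, $v'_{i,k}-v_{i,k}$ involves only words of length at least
two. Moreover, a word of weight $j$ has a coefficient of degree at most $j$ in
$V_i'$, since this property is preserved by products and by the projections.
Hence $v'_{i,k}$ involves only words of weight at least $\max(k,1)$. It follows
that $v_{i,k}\mapsto v'_{i,k}$ defines a $\Q[\lambda_3]$-algebra endomorphism
$V_3(x_3)$ of $\fU\otimes\Q[\lambda_3]$.

Let $\fU$ act on itself by left multiplication, with the words ordered by
decreasing length as a basis. Then $V_1,V_2,V_3$ are loops, and
\[
V_3V_1V_2=V_1'V_2'V_3=V_2V_1V_3.
\]
Finally, factor the given matrix as $U=(1+\nu_1)(1+\nu_2)$, and let
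$\eta(v_{i,k})$ be the coefficient of $\lambda_i^k$ in $\nu_i$. These are
strictly upper triangular matrices over $\Q[\lambda_3]$, and only finitely
many are nonzero. Hence $\eta$ is well defined on $\fU$ for large $n$, and
$\eta(V_1V_2)=U$.\qed

\end{document}
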